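\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cW}{{\cal W}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\large\bf BLACK HOLES WHICH ARE DUAL\\ \vskip .4cm TO REAL WAVES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\centerline{\bf ABSTRACT}
\begin{quotation}
\noindent We determine which 4-dimensional black holes of the string effective
action are dual to real 10-dimensional gravitational waves. Among the duality
images of the Kerr solution and their extreme limits, these are exactly the
ergo-free extreme black holes whose quartic charge invariant is not positive.
They include black holes with a regular horizon, static or rotating. The waves
have Lorentzian signature, flat transverse space and a constant dilaton, and in
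general they carry Dirac monopole potentials. For the extreme dilaton black hole
such a potential replaces the imaginary components of the wave of Bergshoeff,
Kallosh and Ort\'{\i}n, which no T-duality can remove. The same criterion holds
for the pp-waves of 11-dimensional supergravity.
\end{quotation}

\newpage

1. This letter returns to the relation between black holes and gravitational
waves in string theory. The oldest example is that of Gibbons \cite{Gib}, in
which a 5-dimensional pp-wave reduces to the extreme electric Kaluza-Klein black
hole. Bergshoeff, Kallosh and Ort\'{\i}n \cite{BKO} found a less obvious one.
The extreme dilaton black hole, lifted to $d=10$, is the Buscher dual of a
supersymmetric string wave (SSW) \cite{SSW}. Their wave, however, is complex. It
became real only after a change of signature on one side of the duality, and
they left this as a puzzle. In both examples the black hole has zero area.

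Much has been learnt since about each side. The extreme electric black holes and
their stationary generalizations \cite{KKOT} were identified with chiral null
models \cite{HT,Beh}, whose null Killing vector is in general not covariantly
constant. Stationary black holes were organized into orbits of the
3-dimensional duality group \cite{BMG,Sen,CC}. The extreme ones correspond to
nilpotent orbits \cite{BNS}, which give multi-black-hole solutions in terms of
harmonic functions \cite{Cle,BN,Bos}. As far as we know, neither line of work
decides which black holes are dual to real waves, or exhibits one with a regular
horizon.

Our aim is to settle this question. Let $Q,P$ be the $O(6,6)$ vectors of
electric and magnetic charges, and let
\begin{equation}
\Delta=\tfrac14\left[\,Q^2P^2-(Q\cdot P)^2\,\right].
\label{Delta}
\end{equation}
We will prove that a black hole is dual to a real wave if and only if it is
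extreme, ergo-free and has $\Delta\le0$. The examples of \cite{Gib,BKO} lie on
the boundary $\Delta=0$. For $\Delta<0$ the horizon area is finite, although the
waves themselves have no horizons \cite{HR}. The duality group used is $O(8,8)$,
which is generated by T-dualities, including the time-like ones, and S-duality.
The waves and the black holes that we meet are all known separately. What is
new is the duality between the two families and the proof that it cannot be
extended.

\vskip .4cm

2. We work with the bosonic action of $N=1$, $d=10$ supergravity, in mostly plus
signature and with $H=dB$, $B=\frac12B_{MN}dx^M\wedge dx^N$:
\begin{equation}
I=\int d^{10}x\,\sqrt{-G}\,e^{-2\phi}
\left[R+4(\partial\phi)^2-\tfrac1{12}H^2\right].
\label{action}
\end{equation}
The waves that we need are
\begin{eqnarray}
ds^2&=&2du\,(dv+a+b)+K\,du^2+dx^idx^i+dy^mdy^m\ ,\nonumber\\
B&=&du\wedge(a-b)\ ,\qquad \phi=0\ ,
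\label{wave}
\end{eqnarray}
where $i=1,2,3$ and $m=1,\dots,5$. Here $a=a_idx^i+a_mdy^m$, similarly for $b$,
and all functions depend on $x^i$ only. The SSW are the case $a=0$.

The field equations \cite{HT} are the flat Maxwell equations for $a$ and $b$,
together with $\nabla^2K=2(da)_{MN}(db)_{MN}$. We introduce magnetic potentials
$a_0,b_0$ and a function $h$ by
\begin{equation}
\epsilon_{ijk}\partial_ja_k=\partial_ia_0\ ,\qquad
\epsilon_{ijk}\partial_jb_k=\partial_ib_0\ ,\qquad
K=h+2(a_0b_0+a_mb_m)\ .
\label{pot}
\end{equation}
The equations then say that the thirteen functions $a_0,a_m,b_0,b_m,h$ are
harmonic. A pole of $a_0$ or $b_0$ is a Dirac monopole in $a_i$ or $b_i$. As in
\cite{BKO}, the equations are solved away from the poles.

For the converse statement we will allow a much larger class. By a
{\it Brinkmann wave} we mean any solution to which the reduction of the next
section applies, and for which one of the seven Killing vectors, $\zeta$, is null
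and covariantly constant and satisfies $i_\zeta H=0$. Its transverse metric,
torsion and dilaton are arbitrary.

\vskip .4cm

3. Let the fields be independent of seven coordinates $z^I$, with $G_{IJ}$
Lorentzian, and let the purely 3-dimensional part of $H$ vanish. We write
\begin{equation}
ds^2=G_{IJ}(dz^I+A^I)(dz^J+A^J)+e^{2\Phi}\gamma_{ij}dx^idx^j\ ,\qquad
e^{-\Phi}=e^{-2\phi}\sqrt{-\det G_{IJ}}\ .
\end{equation}
There are fourteen vector fields $\cA=(A^I,A_I)$, with
$A_{iI}=B_{iI}+B_{IJ}A_i^J$ \cite{MS}. They take values in the space of vectors
$z=(\xi^I,p_I)$, on which we have $z\cdot z=2\xi^Ip_I$ and
\begin{equation}
\cH_7(z)=z\cdot S_7z=G_{IJ}\xi^I\xi^J+G^{IJ}(p-B\xi)_I(p-B\xi)_J\ .
\label{H7}
\end{equation}
Their dual scalars are defined by $d\psi=e^{-2\Phi}S_7\star d\cA$, where $\star$
refers to $\gamma$.

Now add two components, $Z=(z,s,\bar s)$, with the $O(8,8)$ metric
$\eta(Z,Z)=z\cdot z+2s\bar s$. Sen's matrix (\cite{Sen}, eq.\ (3.15)) is the
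quadratic form
\begin{equation}
\cH(Z)=\eta(Z,SZ)=\cH_7(z+\bar s\psi)
-e^{2\Phi}\left(s-\psi\cdot z-\tfrac12\bar s\,\psi\cdot\psi\right)^2
-e^{-2\Phi}\bar s^2\ ,
\label{H}
\end{equation}
with $S^2=1$. He showed that the field equations are equivalent to
\begin{equation}
d\star\cJ=0\ ,\qquad R_{ij}(\gamma)=\tfrac18{\rm Tr}\,\cJ_i\cJ_j\ ,\qquad
\cJ=S\,dS\ .
\end{equation}
Two solutions are called {\it dual} if, on some open set, they have the same
$\gamma$ and their matrices $S$ are conjugate by a constant element of $O(8,8)$.

To read off a 4-dimensional solution we take $z^I=(t,w,y^m)$. Let $n_1$ be the
vector with $p_t=1$ and $n_2$ the vector with $s=1$, the other components being
zero. They span a null plane $N$, and (\ref{H}) gives
$\det\cH|_N=-e^{2\Phi}G^{tt}$. The Einstein metric is therefore
\begin{equation}
ds_4^2=-e^{2U}(dt+\omega)^2+e^{-2U}\gamma\ ,\qquad
e^{-4U}=\det\cH|_N\ ,\qquad \omega=A^t\ .
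\label{4d}
\end{equation}
Suppose that $\cH|_N$ is negative definite. The four negative directions of $\cH$
then lie in $N\oplus SN$, so the remaining $O(6,6)$ matrix is positive and the
10-dimensional solution is real and Lorentzian.

The field $\psi$ enters (\ref{H}) through a triangular transformation which fixes
$n_2$. Differentiating, one finds
\begin{equation}
\cJ n_2=e^{2\Phi}S_7\,d\psi=\star d\cA\quad({\rm mod}\ n_2)\ ,\qquad
\star d\omega=\eta(n_1,\cJ n_2)\ .
\label{curr}
\end{equation}
Let $S=S_0(1+C/r+\dots)$ at infinity, with $S_0$ the value for flat space. The
NUT charge vanishes when $\eta(n_1,Cn_2)=0$. In that case $Cn_2$ and $Cn_1$,
taken modulo $N$, are the magnetic charge $P$ and its S-duality partner $Q$.
Hence
\begin{equation}
4\Delta=\det\eta(Cn_A,Cn_B)\ ,\qquad A,B=1,2\ .
\label{Gram}
\end{equation}

It is convenient to diagonalize $S_0$. Raising the index of $p_I$ with the
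Minkowski metric, we put
\begin{equation}
R^I=\xi^I+p^I\ ,\quad L^I=\xi^I-p^I\ ,\quad R^0=s-\bar s\ ,\quad L^0=s+\bar s\ .
\end{equation}
Both $R$ and $L$ are vectors of ${\mathbb R}^{6,2}$, with
$\ip RR=-(R^t)^2-(R^0)^2+(R^w)^2+R^mR^m$. Note that the index $0$ labels a second
time-like direction, which comes from the dualization. We have
\begin{equation}
\eta=\tfrac12\left(\ip RR-\ip LL\right)\ ,\qquad
\cH_0=\tfrac12\left(\ip RR+\ip LL\right)\ ,
\end{equation}
so flat space is preserved by $O(6,2)\times O(6,2)$. A generator $X$ which
anticommutes with $S_0$ is equivalent to a tensor
$q\in{\mathbb R}^{6,2}\otimes{\mathbb R}^{6,2}$. It maps $(R,L)$ to $(qL,q^TR)$,
and $\cH_0(Z,XZ)=\ip R{qL}$.

Let us compute $S$ for the wave (\ref{wave}), with $u=w-t$ and
$v=\frac12(w+t)$. Here $\Phi=0$, $\gamma$ is flat, $R^u=\xi^u+p_v$ and
$L^u=\xi^u-p_v$. Eq.\ (\ref{H7}) gives
\begin{equation}
\cH_7=\cH_7^{\rm flat}+2L^ua_mR^m+2R^ub_mL^m+(a_mL^u-b_mR^u)^2+KR^uL^u\ .
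\end{equation}
The only vector fields are $A^v=(a_i+b_i)dx^i$ and $A_u=-(a_i-b_i)dx^i$. Using
(\ref{pot}) we get
\begin{equation}
\psi\cdot z=a_0L^u+b_0R^u\ ,\qquad S_7\psi\cdot z=b_0R^u-a_0L^u\ ,\qquad
\psi\cdot\psi=\cH_7(\psi)=0\ .
\end{equation}
Define the vectors $\ba$ and $\bb$ by $\ip\ba R=a_0R^0+a_mR^m$ and
$\ip\bb L=b_0L^0+b_mL^m$, so that $\ip\ba\ba=a_ma_m-a_0^2$. Substitution in
(\ref{H}) yields
\begin{equation}
\cH=\cH_0+2L^u\ip\ba R+2R^u\ip\bb L+hR^uL^u
+\ip\ba\ba(L^u)^2+\ip\bb\bb(R^u)^2\ .
\label{Hwave}
\end{equation}
Write $R^u=\ip kR$ and $L^u=\ip lL$, where $k$ and $l$ are null. Then
(\ref{Hwave}) is the same as
\begin{equation}
S=S_0\,e^X\ ,\qquad q=2\,\ba\otimes l+2\,k\otimes\bb+h\,k\otimes l\ .
\label{exp}
\end{equation}
Indeed $qq^T=4\ip\bb\bb\,k\otimes k$, $q^Tq=4\ip\ba\ba\,l\otimes l$ and $X^3=0$.

For any non-zero null vectors $k$ and $l$, consider the 13-dimensional space
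\begin{equation}
\cW(k,l)=\{\alpha\otimes l+k\otimes\beta\ :\ \ip\alpha k=\ip\beta l=0\}\ .
\end{equation}
Its elements commute, and any product of three of them vanishes. So $\cJ=dX$ for
the wave. Since $O(6,2)$ is transitive on non-zero null vectors, we arrive at the
following rule: {\it every solution $S=S_0e^X$ with flat $\gamma$, where $X$ is a
harmonic function with values in some $\cW(k,l)$, is dual to a real wave
(\ref{wave}).}

\vskip .4cm

4. We now apply to the wave one particular duality transformation, the rotation
\begin{equation}
L^t\to L^0\ ,\qquad L^0\to-L^t\ .
\label{Omega}
\end{equation}
It can be built from familiar steps. An S-duality rotation turns the $(t,0)$
planes of $R$ and $L$ through opposite angles. Its conjugate by time-like Buscher
duality is the Ehlers rotation \cite{Bak}, which turns them through equal angles.
The product of the two, with angles $\pm\pi/4$, is (\ref{Omega}).

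After this substitution, (\ref{Hwave}) restricted to $Z=pn_1+sn_2$ becomes
\begin{equation}
\cH|_N=-Y_b\,p^2-h\,ps-Y_a\,s^2\ ,
\end{equation}
where $Y_a=(1+a_0)^2-a_ma_m$ and $Y_b=(1+b_0)^2-b_mb_m$. From (\ref{4d}) and
(\ref{curr}), the dual partner of the wave has flat $\gamma$ and
\begin{equation}
e^{-4U}=Y_aY_b-\tfrac14h^2\ ,\qquad \star d\omega=-\tfrac12\,dh\ .
\label{bh}
\end{equation}

Take centres $\vec x_c$, put $r_c=|\vec x-\vec x_c|$, and choose
\begin{equation}
\ba=\sum_c\frac{\ba_c}{r_c}\ ,\qquad \bb=\sum_c\frac{\bb_c}{r_c}\ ,\qquad
h=\sum_c\frac{4\vec J_c\cdot(\vec x-\vec x_c)}{r_c^3}\ .
\end{equation}
Let $\ba_c$ and $\bb_c$ be time-like, with $a_{c\,0},b_{c\,0}>0$ and Lorentzian
lengths $|\ba_c|,|\bb_c|$, and let $2|\vec J_c|<|\ba_c||\bb_c|$. The reversed
triangle inequality gives $\sqrt{Y_a}\ge1+\sum_c|\ba_c|/r_c$, and likewise for
$Y_b$. Thus
\begin{equation}
\sqrt{Y_aY_b}>\sum_c\frac{|\ba_c||\bb_c|}{r_c^2}\ge\tfrac12|h|\ ,
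\end{equation}
and $\cH|_N$ is negative definite everywhere outside the centres.

The charges of a centre have components
\begin{equation}
P:\ \ R^m=-2a_{c\,m}\ ,\ \ L^w=2a_{c\,0}\ ;\qquad
Q:\ \ R^w=-2b_{c\,0}\ ,\ \ L^m=2b_{c\,m}\ .
\end{equation}
Therefore $\Delta_c=-|\ba_c|^2|\bb_c|^2$. Near the centre
$r^4e^{-4U}\to-\Delta_c-4J_c^2\cos^2\theta$ and
$r\omega\to2J_c\sin^2\theta\,d\varphi$, so that $J_c$ is its angular momentum (in
units $G_N=1$). The horizon area is
\begin{equation}
{\rm Area}_c=4\pi\sqrt{|\ba_c|^2|\bb_c|^2-4J_c^2}\ .
\end{equation}
These are the non-supersymmetric extreme black holes of Bossard \cite{Bos}, with
the rotation of Bena et al.\ \cite{Bena}. We see that their harmonic functions
are the amplitudes of a wave. The one-forms $a$ and $b$ become the magnetic and
electric charges, and the dipole moments of $h$ become the angular momenta.

Two special cases are worth displaying. First let $a_0=b_0=f$, $a_i=b_i$ and
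$a_m=b_m=h=0$. The two-form vanishes and the wave is Ricci flat:
\begin{equation}
ds^2=2du\,(dv+2a_idx^i)+2f^2du^2+dx^idx^i+dy^mdy^m\ ,\qquad
\vec\nabla\times\vec a=\vec\nabla f\ .
\end{equation}
Its partner has $e^{-2U}=(1+f)^2$ and $\omega=0$. This is the
Majumdar-Papapetrou metric, and for one centre it is the extreme
Reissner-Nordstr\"om black hole.

Next keep only $b_0=2M/r$. The wave is a real SSW:
\begin{eqnarray}
ds^2&=&2du\,(dv+2M\cos\theta\,d\varphi)+dx^idx^i+dy^mdy^m\ ,\nonumber\\
B&=&-2M\cos\theta\,du\wedge d\varphi\ .
\label{realSSW}
\end{eqnarray}
Its Dirac string is a coordinate artefact if $v$ has period $8\pi M$. The partner
has
\begin{equation}
\cH=\cH_0-2b_0(R^w-R^t)L^t-b_0^2(R^w-R^t)^2\ .
\label{Hdil}
\end{equation}
Comparing with (\ref{H7}) and (\ref{H}), and setting $x^4=t-w$, we find
$\Phi=\psi=0$ and
\begin{eqnarray}
ds^2&=&-2e^{2\phi}dt\,dx^4+(dx^4)^2+dx^idx^i+dy^mdy^m\ ,\nonumber\\
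B&=&(e^{2\phi}-1)\,dx^4\wedge dt\ ,\qquad e^{-2\phi}=1+\frac{2M}r\ .
\label{dil}
\end{eqnarray}
Up to conventions and a constant shift of $B$, this is the uplifted black hole of
\cite{BKO}. It thus has a real dual wave, with no change of signature on either
side.\footnote{The ingredients of this special case are in the literature. A
monopole potential in the chiral null model reduces to a massless Taub-NUT
solution \cite{Tse}, and the Ehlers group rotates the mass into the NUT charge
within the dilaton-axion family of \cite{KKOT}; see \cite{CG}.}

\vskip .4cm

5. We turn to general black holes. Take the Kerr solution with mass $\mu>0$ and
rotation parameter $|\sigma|\le\mu$. Let $r+\mu$ be the Boyer-Lindquist radius,
and put $\Sigma=r^2+\sigma^2\cos^2\theta-\mu^2$. The Kerr matrix (\cite{Sen},
eq.\ (3.27)) reads, in our variables and for a suitable sign of $\sigma$,
\begin{eqnarray}
\Sigma\,(\cH-\cH_0)&=&2\mu r\,(R^tL^t-R^0L^0)
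-2\mu\sigma\cos\theta\,(R^tL^0+R^0L^t)\nonumber\\
&&-\mu^2\left[(R^t)^2+(R^0)^2+(L^t)^2+(L^0)^2\right].
\end{eqnarray}
Its images under $O(6,2)\times O(6,2)$ are therefore
\begin{equation}
S=S_0\left[1+\frac{rC+\cos\theta\,D+\frac12C^2}{\Sigma}\right],
\label{kerr}
\end{equation}
where $C$ and $D$ correspond to the tensors
\begin{equation}
q_C=2\mu\,(t_1\otimes t_1'+t_2\otimes t_2')\ ,\qquad
q_D=2\mu\sigma\,(t_1\otimes t_2'-t_2\otimes t_1')\ .
\label{CD}
\end{equation}
Here $(t_1,t_2)$ and $(t_1',t_2')$ are orthonormal pairs of time-like vectors.
They span two planes $T_+$ and $T_-$.

By a {\it black hole} we mean a solution (\ref{kerr}) without NUT charge, or a
non-trivial limit of such solutions in which $\mu\to0$ while $C$ and $D$
converge. The first kind includes the non-extreme black holes and the extreme
ones with an ergoregion. The limits, which we label by $\mu=0$, are the ergo-free
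extreme black holes. They have flat $\gamma$, and include the supersymmetric, the
slowly rotating and the zero-area ones. This is the general family of
\cite{BMG,Sen,CC}.

Consider the limits first. From (\ref{CD}) we have
\begin{equation}
C^3=4\mu^2C\ ,\qquad D^2=\sigma^2C^2\ ,\qquad
\det(q_C+\lambda q_D)=(1+\lambda^2\sigma^2)\det q_C\ ,
\end{equation}
where the determinants are those of $2\times2$ matrices in $T_+\otimes T_-$.
Along a subsequence the planes $T_\pm$, and suitable bases in them, converge. The
metric on the limiting planes is negative semi-definite, and we are left with
\begin{equation}
q_C,q_D\in T_+\otimes T_-\ ,\qquad C^3=D^2=0\ ,\qquad
\det(q_C+\lambda q_D)=\det q_C\ .
\label{lim}
\end{equation}
We claim that there are only two possibilities:

(A) $q_C\in\cW(k,l)$ and $q_D\propto k\otimes l$, for some null $k$ and $l$;

(B) $D=0$, and one of the images of $q_C$ and $q_C^T$ is a negative definite
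plane, while the other is a totally null plane.

Suppose that $D\neq0$. The $\lambda^2$ term in (\ref{lim}) shows that $q_D$ has
rank one, $q_D=k\otimes l$. Then $D^2=0$ makes $k$ and $l$ null. A null vector in
a semi-definite plane is orthogonal to the whole plane. Complete $k$ and $l$ to
bases $(k,\alpha)$ of $T_+$ and $(l,\beta)$ of $T_-$. The term linear in
$\lambda$ says that $q_C$ has no $\alpha\otimes\beta$ component. This is case (A).

Suppose that $D=0$ and $q_C=\alpha\otimes\beta$ has rank one. Then $C^3=0$ forces
one factor, say $\alpha=k$, to be null. In signature $(6,2)$ there is always a
null $l$ orthogonal to $\beta$, so we are again in case (A).

Finally let $D=0$ and $q_C=\alpha_1\otimes\beta_1+\alpha_2\otimes\beta_2$ have
rank two. Denote by $g$ and $g'$ the Gram matrices of the $\alpha_A$ and of the
$\beta_A$. The condition $C^3=0$ is $g'g=0$. If one of the two matrices is
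invertible, the other vanishes, which is case (B). Otherwise both have rank at
most one. If $g\ne0$, choose the basis so that $g={\rm diag}(0,g_{22})$. Then
$\alpha_1=k$ is null and orthogonal to $\alpha_2$, and $g'g=0$ makes $\beta_2=l$
null and orthogonal to $\beta_1$. This is case (A). The case $g'\neq0$ is
symmetric, and if $g=g'=0$ any basis will do. The claim is proved.

The two cases are distinguished by the sign of $\Delta$. According to
(\ref{Gram}), $4\Delta$ is the determinant of the quadratic form
\begin{equation}
\eta(Cn,Cn)=\tfrac12\ip{q_CL}{q_CL}-\tfrac12\ip{q_C^TR}{q_C^TR}\ ,\qquad
n=(R,L)\in N\ .
\label{form}
\end{equation}
In case (A), with $q_C=\alpha\otimes l+k\otimes\beta$, this form equals
$\frac12\ip\alpha\alpha\ip lL^2-\frac12\ip\beta\beta\ip kR^2$. Neither
$\ip\alpha\alpha$ nor $\ip\beta\beta$ is positive, because $q_C$ lies in
$T_+\otimes T_-$. So the form is a difference of two squares, and $\Delta\le0$.

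In case (B), let the image of $q_C$ be the null plane, the other choice being
symmetric. The first term of (\ref{form}) vanishes. A non-zero $n\in N$ has
time-like $R$, and in signature $(6,2)$ such a vector cannot be orthogonal to a
totally null plane. So $q_C^TR$ is a non-zero vector in a negative definite
plane. The form (\ref{form}) is definite, and $\Delta>0$.

In case (A) we have $CD=DC=D^2=C^3=0$, and (\ref{kerr}) becomes
\begin{equation}
S=S_0\exp\left(\frac Cr+\frac{D\cos\theta}{r^2}\right).
\label{caseA}
\end{equation}
The exponent is harmonic and lies in $\cW(k,l)$. By the rule of section 3, the
black hole is dual to a real wave (\ref{wave}).

It remains to exclude the other black holes. Take any Brinkmann wave. The
one-form $G_{IJ}\zeta^J(dz^I+A^I)$ is closed, so $G\zeta$ is constant and
$(G\zeta)_I\,dA^I=0$. The condition $i_\zeta H=0$ implies that $B\zeta$ is
constant and that $\zeta^I(dA_I-B_{IJ}dA^J)=0$. Hence the vectors
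$z_\pm=(\zeta,\,B\zeta\pm G\zeta)$ are constant and null, and they satisfy
\begin{equation}
S_7z_\pm=\pm z_\pm\ ,\qquad z_\pm\cdot d\cA=0\ .
\end{equation}
It follows that $\psi\cdot z_\pm$ are constant too. By (\ref{H}), the constant
null vectors
\begin{equation}
Z_\pm=(z_\pm,\ s=\psi\cdot z_\pm,\ \bar s=0)\qquad{\rm obey}\qquad
S(x)Z_\pm=\pm Z_\pm\ .
\label{Zpm}
\end{equation}

The existence of two such vectors is a duality invariant property. If the black
hole (\ref{kerr}) has it on an open set, then it has it everywhere, by
analyticity. Expanding at large $r$ we find $S_0Z_\pm=\pm Z_\pm$ and $CZ_\pm=0$.
Thus $Z_+=(k,0)$ and $Z_-=(0,l)$, where $k$ and $l$ are non-zero and null, and
\begin{equation}
q_C^Tk=0\ ,\qquad q_Cl=0\ .
\label{kernel}
\end{equation}
Both for $\mu>0$ and in case (B), one of these two kernels is the orthogonal
complement of a negative definite plane. Such a complement is positive definite
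and contains no real null vector. These black holes are therefore not dual to
any real Brinkmann wave.

For flat transverse space even complex fields do not help. For any wave
(\ref{wave}), real or complex, the image of $\cJ_i\cJ_j$ lies in the span of
$Z_+$ and $Z_-$. This property is preserved by complex duality transformations.
At large $r$ it forces $q_Cq_C^T$ and $q_C^Tq_C$ to have rank at most one. But
for $\mu>0$, and in case (B), at least one of them has rank two.

We can summarize this section as follows.

i) Every black hole with $\mu=0$ and $\Delta\le0$ is dual to a real Lorentzian
wave (\ref{wave}), with flat transverse space and constant dilaton.

ii) No other black hole is dual to a real Brinkmann wave, whatever its transverse
geometry. In particular this excludes all non-extreme black holes, and the
supersymmetric ones with a regular horizon, which have $\Delta>0$.

iii) The black holes of ii) are not dual to a wave (\ref{wave}) even if the wave
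and the duality transformation are allowed to be complex.

\vskip .4cm

6. We can now explain the imaginary unit of \cite{BKO}. For the black hole
(\ref{dil}), eqs.\ (\ref{Hdil}) and (\ref{kernel}) require $l^t=0$. Suppose that
the wave is reached by T-dualities alone, space-like or time-like. These do not
change the component $\bar s$, which vanishes in (\ref{Zpm}). Since $Z_-$ has
$R^0=0$, we get $l^0=0$ as well. The null vector $l$ then has only space-like
components, and it must be complex. So {\it no real T-duality relates the extreme
dilaton black hole to a real Brinkmann wave}. The transformation (\ref{Omega})
avoids this obstruction because it allows $l^0\neq0$.

The obstruction can also be seen on the side of the wave. For (\ref{wave}) we
have, for each fixed $i$,
\begin{equation}
\cH(\cJ_iZ)=2\ip{\partial_i\ba}{\partial_i\ba}(L^u)^2
+2\ip{\partial_i\bb}{\partial_i\bb}(R^u)^2\ .
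\end{equation}
For a black hole (\ref{caseA}) the same quadratic form equals $\cH_0(\cJ_iZ)$. It
is non-positive, since $\cJ_iZ$ lies in $T_+\oplus T_-$. Any real wave
(\ref{wave}) which is dual to a black hole must therefore satisfy
\begin{equation}
\sum_m(\partial_ia_m)^2\le(\partial_ia_0)^2\ ,\qquad
\sum_m(\partial_ib_m)^2\le(\partial_ib_0)^2\ .
\end{equation}
Without magnetic potentials only the ordinary pp-wave of \cite{Gib} survives. The
wave of \cite{BKO} has $b_0=0$, and it makes $\bb$ time-like through an imaginary
component $b_m=\pm2iM/r$. The wave (\ref{realSSW}) has the same $\ip\bb\bb$, with
a real monopole in its place.

\vskip .4cm

7. One might hope that the larger duality group of maximal supergravity relates
more black holes to waves. For flat transverse space it does not. Reduced on
eight directions, 11-dimensional supergravity is a sigma model for $E_{8(8)}$,
and $S$ defines an involution of the Lie algebra. The theory (\ref{action}) is
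the truncation to $so(8,8)$.

We use the result of \cite{CH,CC} that every $N=8$ black hole generated from Kerr
is mapped into this truncation by a 4-dimensional U-duality, with $\Delta$ being
the quartic invariant of $E_{7(7)}$. For fixed asymptotic moduli this U-duality
lies in the compact group $SU(8)$, so the result passes to the limits
$\mu\to0$. The waves (\ref{wave}) lift to 11-dimensional pp-waves. Hence
statement i) holds for all black holes of $N=8$ supergravity.

Conversely, consider a pp-wave with a metric of the form (\ref{wave}), now with
six $y^m$, and with a three-form $du\wedge c$. Here $c$ is any two-form
compatible with the reduction. The boost of the $(u,v)$ plane is generated by a
coroot of $E_8$, and it defines the grading
\begin{equation}
e_{8(8)}=g_{-2}\oplus g_{-1}\oplus g_0\oplus g_1\oplus g_2\ .
\end{equation}
The space $g_2$ is one-dimensional. It generates the shift of $v$ by a multiple of
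$u$, which changes $G_{uu}$, and so it is odd under $S_0$.

All fields of the wave have positive boost weight. So do the dual scalars, for a
suitable choice of integration constants. The coset representative therefore lies
in $\exp(g_1\oplus g_2)$, which commutes with $g_2$. It follows that $g_2$ is odd
under $S(x)$ at every point, and that $\cJ\in g_1\oplus g_2$. Hence $\cJ$ is
nilpotent, and the image of ${\rm ad}_\cJ^4$ lies in $g_2$.

A black hole dual to this wave must then have a nilpotent $C$, and the image of
${\rm ad}_C^4$ must be odd under $S_0$. The first condition excludes $\mu>0$,
because $C^3=4\mu^2C$. In case (B) we have ${\rm ad}_C^4\,Y=6\,C^2YC^2$ for
$Y\in so(8,8)$, and the image of $C^2$ is a null plane inside one eigenspace of
$S_0$. For a suitable $Y$ we obtain the non-zero bivector of this plane, which is
even under $S_0$. This excludes $\Delta>0$. Thus {\it a black hole of $N=8$
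supergravity is dual to such a pp-wave if and only if $\mu=0$ and
$\Delta\le0$.}

We close with the limits of these results. The classification concerns single
black holes; for several centres we have given only the construction of
section 4. As in \cite{BKO}, the covariantly constant vector is assumed to be one
of the Killing vectors used in the duality. Finally, our duality is a symmetry of
the supergravity equations which involves both S-duality and the time direction.
The SSW are exact in $\alpha'$ \cite{HT}, but we do not claim that (\ref{Omega})
transfers this property to the black holes. It would be interesting to know
whether the $\alpha'$ corrections of the black holes with $\Delta<0$ have a simple
description in terms of their waves.

\end{document}
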